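\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\H{{\mathcal H}^{n-1}}
\def\pa{\partial}
\def\de{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\Om{\Omega}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of balls by doubling angles]{Sharp stability of balls for nonlocal perimeters \\ by doubling angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp quantitative isoperimetric inequality for nonlocal $s$-perimeters of Figalli, Fusco, Maggi, Millot, and Morini, including its uniformity as $s\to1$ and the classical case $s=1$. We cut a set into four wedges of equal volume and turn each wedge into a competitor by doubling its angle. No regularity theory, selection principle, spectral computation, or earlier stability theorem is used. The constant has the form $C(n)/s$, with $C(n)$ computable.
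\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $s\in(0,1)$, the $s$-perimeter of a measurable set $E\subset\R^n$ is
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+s}}\,.
\]
This is the energy behind the nonlocal minimal surfaces of Caffarelli, Roquejoffre, and Savin \cite{CRS}. We write $P_1=P$ for the distributional perimeter, $B(x,r)$ for the open ball of center $x$ and radius $r$, and $B_r:=B(0,r)$, $B:=B_1$. Balls minimize $P_s$ at fixed volume \cite{AL,FS}. If $0<|E|<\infty$ and $|B_{r_E}|=|E|$, the stability problem is to compare the isoperimetric gap and the Fraenkel asymmetry of $E$,
\[
D_s(E):=\frac{P_s(E)}{P_s(B_{r_E})}-1\,,\qquad A(E):=\inf_{x\in\R^n}\frac{|E\Delta B(x,r_E)|}{|E|}\,.
\]

For $s=1$ the sharp estimate $A(E)^2\le C(n)\,D_1(E)$ is due to Fusco, Maggi, and Pratelli \cite{FMP}. Other proofs use mass transportation \cite{FiMP}, a selection principle \cite{CL}, or calibrations \cite{HL}. For $s<1$, a first estimate, with exponent $4/s$, appeared in \cite{FMM}. Figalli, Fusco, Maggi, Millot, and Morini \cite[Theorem 1.1]{F2M3} then reached the exponent $2$, with a constant which is uniform for $s\in[s_0,1]$. They expand $P_s$ in spherical harmonics near the ball, and reduce to nearly spherical sets by means of a penalized problem and of a regularity theory for almost-minimizers which is uniform in $s$. Frank and Lieb \cite[Section 2.1]{FL} later deduced the exponent $2$ from Christ's quantitative Riesz--Sobolev inequality \cite{Ch}; as they point out, their bound degenerates as $s\to1$. A stronger notion of asymmetry is treated in \cite{CMR}.

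Our purpose is to give an elementary proof of \cite[Theorem 1.1]{F2M3}, in the following form.

\begin{theorem}\label{thm main}
For every $n\ge2$ there is a constant $C(n)$ such that, for all $s\in(0,1]$ and all $E\subset\R^n$ with $0<|E|<\infty$,
\begin{equation}\label{main}
P_s(E)\ge\frac{P_s(B)}{|B|^{(n-s)/n}}\,|E|^{(n-s)/n}\,\Big\{1+\frac{s}{C(n)}\,A(E)^2\Big\}\,.
\end{equation}
In particular, the constant $C(n)/s_0$ works for every $s\in[s_0,1]$.
\end{theorem}

\begin{remark}
The rate $1/s_0$ is the one conjectured in \cite[Remark 1.2]{F2M3}. It can also be obtained by using \cite{FL} for $s\le1/2$ and \cite{F2M3} for $s\ge1/2$, but the latter constant comes from compactness. Here $C(n)$ can be computed by following the proof, although we do not track its value.
\end{remark}

The idea is the following. Two suitable perpendicular hyperplanes cut $E$ into four wedges of equal volume. Doubling the angle of one wedge, and then reflecting it, produces a set with the same volume as $E$. For an energy of Dirichlet type, these four competitors have on average the energy of $E$, minus three quarters of its angular part. None of them does better than the ball, so the angular energy is bounded by the gap. It follows that $E$ is almost symmetric in every direction, hence almost radial, with an error of the order of the square root of the gap. An almost radial set with almost optimal perimeter is then close to a ball, with no further loss in the exponent.

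Several ingredients are borrowed. Bisecting and reflecting is a classical way of proving symmetry of minimizers \cite{Lo,Mar}, and it is used for stability in \cite{FMP,FMM}. Dilating the angular variable is a known way of comparing sectors of different openings, see for instance \cite{DHHT}. Decomposing $P_s$ into integrable kernels, and combining Riesz's inequality with the bathtub principle, are as in \cite{AL,FS,FL}. Lemma \ref{lemma MM} is the Modica--Mortola trick \cite{Mo}, and Lemma \ref{lemma cube} is a version of the truncation argument of \cite{FMP}. We have not found in the literature the use of angle doubling to obtain stability.

Apart from basic facts on sets of finite perimeter \cite{Ma}, we rely on two theorems. The first is the classical isoperimetric inequality $P(F)\ge n|B|^{1/n}|F|^{(n-1)/n}$ for $|F|<\infty$. The second is Riesz's inequality \cite[Theorem 3.7]{LL}: if $K\ge0$ is radial and non-increasing, and $h^*$ is the symmetric decreasing rearrangement of an integrable function $h\ge0$, then
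\begin{equation}\label{riesz}
\int_{\R^n}h\,(K*h)\le\int_{\R^n}h^*\,(K*h^*)\,.
\end{equation}

In section \ref{section resolvent} we write $P_s$ as a superposition of energies of Dirichlet type. Section \ref{section reflections} contains the doubling argument and the resulting symmetry estimate, and Theorem \ref{thm main} is proved in section \ref{section proof}. By scaling, we assume from now on that $|E|=|B|$, and we set $f:=1_E$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$.

\section{A resolvent formula for the fractional perimeter}\label{section resolvent}

In this section we split the gap $D_s(E)$ into contributions from single length scales $r$. Given a function $k$ on $\R^n$ we set $k_r(z):=r^{-n}k(z/r)$, and we identify radial functions with their profiles. Let
\[
G(z):=\int_0^\infty e^{-t}\,\frac{e^{-|z|^2/4t}}{(4\pi t)^{n/2}}\,dt\,,
\]
so that $G_r$ is the kernel of $(1-r^2\Delta)^{-1}$. This formula shows that $G$ is positive, radial and decreasing, that $\nabla G\in L^1(\R^n)$, and that
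\begin{equation}\label{G}
\int_{\R^n}G=1\,,\qquad\int_{\R^n}|z_1|\,G(z)\,dz=1\,,\qquad -G'(t)\ge c\,t\quad\mbox{for $0<t\le1$}\,.
\end{equation}
For a set $F$ of finite measure we define
\[
J_r(F):=\int_F\int_{F^c}G_r(x-y)\,dx\,dy=|F|-\int_FG_r*1_F\,.
\]
The function $u=G_r*1_F$ belongs to $C^1\cap H^1(\R^n)$, takes values in $[0,1]$, and solves $u-r^2\Delta u=1_F$. Therefore
\begin{equation}\label{dirichlet}
J_r(F)=\min_{w\in H^1(\R^n)}\int_{\R^n}r^2|\nabla w|^2+(w-1_F)^2\,,\qquad\mbox{with minimizer $w=u$}\,.
\end{equation}
If $P(F)<\infty$, then $|F\Delta(F+z)|\le\int_{\pa^*F}|z\cdot\nu_F|\,d\H$, and \eqref{G} gives
\begin{equation}\label{upper}
J_r(F)=\frac12\int_{\R^n}G_r(z)\,|F\Delta(F+z)|\,dz\le\frac r2\,P(F)\,.
\end{equation}
By \eqref{riesz}, $J_r(F)\ge J_r(B)$ whenever $|F|=|B|$. The {\it gap of $E$ at scale $r$} is
\[
\de(r):=\frac2r\,\big(J_r(E)-J_r(B)\big)\ge0\,,
\]
and by \eqref{upper} it satisfies
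\begin{equation}\label{JE}
\frac2r\,J_r(E)\le P(B)+\de(r)\,.
\end{equation}

\begin{proposition}\label{prop average}
For every $s\in(0,1)$,
\[
(1-s)\int_0^1\de(r)\,\frac{dr}{r^s}\le\frac{P(B)}s\,D_s(E)\,.
\]
\end{proposition}

\begin{proof}
By scaling, $\int_0^\infty G_r(z)\,r^{-1-s}\,dr=\kappa\,|z|^{-n-s}$ for some $\kappa=\kappa(n,s)\in(0,\infty)$. Hence $\kappa\,P_s(F)=\int_0^\infty J_r(F)\,r^{-1-s}\,dr$, and
\[
\kappa\,\big(P_s(E)-P_s(B)\big)\ge\frac12\int_0^1\de(r)\,\frac{dr}{r^s}\,.
\]
Using \eqref{upper} for $r<1$, and $J_r(B)\le|B|\le P(B)/2$ for $r>1$, we also get
\[
\kappa\,P_s(B)\le\frac{P(B)}2\Big(\frac1{1-s}+\frac1s\Big)=\frac{P(B)}{2s(1-s)}\,.
\]
It remains to divide the two inequalities.
\end{proof}

The next lemma relates $J_r$ to the classical perimeter. Set $\Phi(t):=4\int_0^t\min\{\tau,1-\tau\}\,d\tau$ for $t\in[0,1]$, so that $\Phi(1)=1$.

\begin{lemma}\label{lemma MM}
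If $u=G_r*f$ and $v=\Phi(u)$, then $0\le\Phi'(u)\le4\,|u-f|$ and
\begin{equation}\label{MM}
\int_{\R^n}|\nabla v|\le\frac2r\,J_r(E)\,,\qquad\int_{\R^n}|v-f|\le2\,J_r(E)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $i\in\{0,1\}$ we have $0\le\Phi'(t)\le4|t-i|$, and hence $|\Phi(t)-i|\le2(t-i)^2$. Thus
\[
|\nabla v|\le4\,|u-f|\,|\nabla u|\le\frac2r\,\big(r^2|\nabla u|^2+(u-f)^2\big)\,,\qquad|v-f|\le2\,(u-f)^2\,,
\]
and \eqref{MM} follows from \eqref{dirichlet}.
\end{proof}

\section{Uniform symmetry estimates for almost-isoperimetric sets}\label{section reflections}

We now show that the gap at any one scale controls the lack of symmetry of $E$, with the sharp exponent and with a constant independent of the scale. In this section constants may also depend on the number $L$ below.

\begin{theorem}\label{thm reflection}
Let $L\ge1$ be such that $|E\cap B_L|>|E|/2$, and let $e\in\pa B$. There is a point $a\in B_{2L}$ such that the reflection $\s$ across the hyperplane through $a$ orthogonal to $e$ satisfies
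\begin{equation}\label{reflection}
\big|(E\Delta\s E)\cap B(a,3L)\big|^2\le C\,\de(r)\,,\qquad\forall r\in(0,1)\,.
\end{equation}
\end{theorem}

We first choose $a$. Fix a two-dimensional subspace $\Pi$ containing $e$, and let $\mu$ be the projection on $\Pi$ of the measure $f\,dx$. Since $\mu$ is absolutely continuous, there are two perpendicular lines in $\Pi$ which divide it into four equal parts. Let us recall the proof of this classical fact \cite{CR}. If $\mu$ has a positive density, then each direction has a unique bisecting line, which varies continuously with the direction. Two perpendicular bisecting lines determine quadrants of masses $q,q',q,q'$, and a quarter turn exchanges $q$ and $q'$, so that $q=q'$ at some intermediate position. In general one adds a small multiple of a Gaussian to $\mu$ and passes to the limit; the crossing points of the lines stay bounded.

Let $a\in\Pi$ be the crossing point. Each of the two lines determines a hyperplane which bisects $E$, and therefore meets $B_L$. Hence $|a|<2L$. We use cylindrical coordinates $(\rho,\theta,y)$, where $(\rho,\theta)$ are polar coordinates in $\Pi$ centered at $a$, and $y\in\Pi^\perp$. With a suitable origin for $\theta$, the wedges $W_j:=\{j\pi/2<\theta<(j+1)\pi/2\}$ satisfy
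\[
|E\cap W_j|=\frac{|E|}4\,,\qquad j=0,1,2,3\,.
\]
None of these choices depends on $r$.

\begin{lemma}[Doubling the angle]\label{lemma doubling}
For every $r>0$, the function $u=G_r*f$ satisfies
\begin{equation}\label{angular}
\int_{\R^n}\frac{|\pa_\theta u|^2}{\rho^2}\le\frac{\de(r)}r\,.
\end{equation}
\end{lemma}

\begin{proof}
Define Lipschitz maps $T_j:\R^n\to\overline{W_j}$ by
\[
T_j(\rho,\theta,y):=\Big(\rho,\frac{j\pi}2+\frac{|\theta|}2,y\Big)\,,\qquad-\pi\le\theta\le\pi\,.
\]
Each of the half-spaces $\{0<\pm\theta<\pi\}$ is mapped by $T_j$ diffeomorphically onto $W_j$, with Jacobian $1/2$. Thus $\int_{\R^n}\psi\circ T_j=4\int_{W_j}\psi$ for every $\psi\ge0$, and in particular $E_j:=T_j^{-1}(E)$ has measure $|B|$. Moreover $u\circ T_j\in H^1(\R^n)$, with
\[
|\nabla(u\circ T_j)|^2=\Big(|\nabla u|^2-\frac34\,\frac{|\pa_\theta u|^2}{\rho^2}\Big)\circ T_j\qquad\mbox{a.e.}
\]
Testing the minimum problem \eqref{dirichlet} for $E_j$ with $u\circ T_j$, we find
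\[
J_r(B)\le J_r(E_j)\le4\int_{W_j}r^2|\nabla u|^2+(u-f)^2-\frac{3r^2}4\,\frac{|\pa_\theta u|^2}{\rho^2}\,.
\]
The average over $j$ of these inequalities is $J_r(B)\le J_r(E)-\frac34r^2\int_{\R^n}\rho^{-2}|\pa_\theta u|^2$, which implies \eqref{angular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reflection}]
Set $\Om:=B(a,3L)$ and $m:=|(E\Delta\s E)\cap\Om|$. Fix $r\in(0,1)$, write $\de=\de(r)$, and let $u$ and $v$ be as in Lemma \ref{lemma MM}. Since $m\le2|B|$ we may assume that $\de\le1$, and then $J_r(E)\le C\,r$ by \eqref{JE}.

The reflection $\s$ preserves each circle on which $\rho$ and $y$ are constant, so that $|\psi-\psi\circ\s|\le\int_0^{2\pi}|\pa_\theta\psi|\,d\theta$ for $\psi\in C^1(\R^n)$. Consequently
\begin{equation}\label{poincare}
\|\psi-\psi\circ\s\|_{L^q(B(a,\ell))}\le2\pi\ell\,\|\rho^{-1}\pa_\theta\psi\|_{L^q(\R^n)}\,,\qquad q=1,2\,,\quad\ell>0\,.
\end{equation}
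We prove two bounds on $m$, suited respectively to small and to large values of $r$.

\medskip

\noindent{\it Step one:} We show that
\begin{equation}\label{small}
m\le C_1\,(\sqrt\de+r)\,.
\end{equation}
By Lemma \ref{lemma MM}, \eqref{dirichlet}, and \eqref{angular},
\[
\|\rho^{-1}\pa_\theta v\|_{L^1}\le4\,\|u-f\|_{L^2}\,\|\rho^{-1}\pa_\theta u\|_{L^2}\le4\sqrt{J_r(E)\,\de/r}\le C\sqrt\de\,.
\]
Since $m\le\|v-v\circ\s\|_{L^1(\Om)}+2\|v-f\|_{L^1}$, \eqref{small} follows from \eqref{poincare} and \eqref{MM}.

\medskip

\noindent{\it Step two:} We show that
\begin{equation}\label{large}
m\,\min\{m,r\}\le C\,\de\,.
\end{equation}
Fix a smooth, radial, non-increasing function $k\ge0$ with $\{k>0\}=B_{1/4}$, and set $K:=k*k$. Convolution preserves the class of non-negative, radial, non-increasing functions, so $K$ belongs to this class, and $\{K>0\}=B_{1/2}$. Let
\[
I(\psi):=\int_{\R^n}\psi\,(K_r*\psi)=\|k_r*\psi\|_{L^2}^2\,,\qquad g:=\frac{f-f\circ\s}2\,,\qquad h:=f-1_\Om\,g\,.
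\]
Thus $h$ is obtained by averaging $f$ with its reflection inside $\Om$. We claim that
\begin{align}
I(1_B)-I(f)&\le C\,r\,\de\,,\label{one}\\
I(f)-I(h)&\le C\,\de/r\,,\label{two}\\
I(1_B)-I(h)&\ge c\,m\,\min\{m,r\}/r\,.\label{three}
\end{align}
As $r<1$, these three inequalities imply \eqref{large}.

Since $K$ is smooth and radial, $|K'(t)|\le C\,t$. By \eqref{G}, the kernel $CG-K$ is then non-increasing and non-negative for $C$ large. Applying \eqref{riesz} to $CG_r-K_r$ we get $I(1_B)-I(f)\le C\,(J_r(E)-J_r(B))$, which is \eqref{one}.

To prove \eqref{two}, note that $\xi:=k_r*(1_\Om\,g)$ is odd with respect to $\s$ and vanishes outside $B(a,3L+1)$, while $k_r*(f-g)$ is even. Hence
\[
I(f)-I(h)=\int_{\R^n}2\,(k_r*f)\,\xi-\xi^2=\int_{\R^n}2\,(k_r*g)\,\xi-\xi^2\le\int_{B(a,3L+1)}(k_r*g)^2\,.
\]
Now $g=w-r^2\Delta w$ with $w:=(u-u\circ\s)/2$, so that $k_r*g=(k-\Delta k)_r*w$. By Young's inequality, the last integral is at most $C\int_{B(a,3L+2)}w^2$. Thus \eqref{two} follows from \eqref{poincare} and \eqref{angular}.

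To prove \eqref{three}, note that $h$ takes only the values $0$, $1/2$ and $1$, with $\int h=|B|$ and $|\{h=1/2\}|=m$. Hence $h^*=(1_{B^-}+1_{B^+})/2$, where $B^\pm$ are the centered balls of measure $|B|\pm m/2$. Both $K_r*h^*$ and $\phi:=K_r*1_B$ are radial and non-increasing. Since $0\le h^*\le1$ and $\int h^*=|B|$, \eqref{riesz} gives
\[
I(h)\le\int_{\R^n}h^*\,(K_r*h^*)\le\int_BK_r*h^*=\int_{\R^n}h^*\,\phi\,,
\]
and therefore
\begin{equation}\label{bathtub}
I(1_B)-I(h)\ge\int_{\R^n}(1_B-h^*)\,\big(\phi-\phi(1)\big)\ge\frac12\int_{B^+\setminus B}\big(\phi(1)-\phi\big)\,.
\end{equation}
For $1\le t\le1+r/8$, the divergence theorem yields
\[
-\phi'(t)=\int_{\pa B}K_r(te-x)\,(x\cdot e)\,d\H_x\ge\frac cr\,,
\]
because $x\cdot e\ge1/2$ wherever the kernel does not vanish, and $K_r(te-x)\ge c\,r^{-n}$ on the cap $|x-e|<r/8$. Hence $\phi(1)-\phi(t)\ge c\min\{t-1,r\}/r$ for all $t\ge1$. The shell $B^+\setminus B$ has measure $m/2$, and $|x|\ge1+c\,m$ on its outer half. Thus \eqref{bathtub} implies \eqref{three}.

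\medskip

\noindent{\it Step three:} If $m\ge2C_1r$, then $m\le2C_1\sqrt\de$ by \eqref{small}. Otherwise $\min\{m,r\}\ge c\,m$, and $m^2\le C\,\de$ by \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{section proof}

It remains to pass from symmetry to roundness. We do this on a bounded set of finite perimeter close to $E$, which is provided by the next two lemmas. In this part of the argument we can afford errors as large as the square root of the gap.

\begin{lemma}\label{lemma level}
Let $v\in BV(\R^n;[0,1])$ satisfy $|Dv|(\R^n)\le P(B)+\eta$ and $\|v-f\|_{L^1}\le\eta$. Then, for some $t\in(0,1)$, the set $F=\{v>t\}$ satisfies $P(F)\le P(B)+C\eta$ and $|E\Delta F|\le C\eta$.
\end{lemma}

\begin{proof}
By the coarea formula and the identity $\int_0^1|E\Delta\{v>t\}|\,dt=\|v-f\|_{L^1}$, we can choose $t$ so that
\[
P(F)+(n+1)\,|E\Delta F|\le P(B)+(n+2)\,\eta\,.
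\]
The isoperimetric inequality gives $P(F)\ge n\min\{|F|,|B|\}\ge P(B)-n\,|E\Delta F|$, and both bounds follow.
\end{proof}

\begin{lemma}\label{lemma cube}
If $0<\eta\le1$, $P(F)\le P(B)+\eta$, and $\big||F|-|B|\big|\le\eta$, then there is a cube $Q$ of side at most $C$ such that $|F\setminus Q|\le C\eta$.
\end{lemma}

\begin{proof}
Fix a coordinate $x_i$, and set $p:=(n-1)/n$, $V(t):=|F\cap\{x_i<t\}|$, and $U:=\min\{V,|F|-V\}$. The function $V$ is absolutely continuous, and for a.e. $t$
\[
P(F\cap\{x_i<t\})+P(F\cap\{x_i>t\})=P(F)+2\,V'(t)\,.
\]
Our assumptions give $P(F)\le n|B|^{1/n}|F|^p+C\eta$. Applying the isoperimetric inequality to the two pieces of $F$, we find
\[
2\,V'\ge n|B|^{1/n}\big(V^p+(|F|-V)^p-|F|^p\big)-C\eta\ge n|B|^{1/n}(2-2^p)\,U^p-C\eta\,.
\]
Hence there is $\tau=C\eta^{1/p}\le C\eta$ such that $V'\ge c\,U^p$ a.e. on the interval $\{U>\tau\}$. The length of this interval is thus at most $C\int_0^{|F|}\min\{\lambda,|F|-\lambda\}^{-p}\,d\lambda\le C$, and the part of $F$ outside the corresponding slab has measure at most $2\tau$. We take for $Q$ a cube containing the intersection of these $n$ slabs.
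\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We shall prove that, for every $s\in(0,1)$ and $\e>0$,
\begin{equation}\label{goal}
(1-s)\int_0^1\de(r)\,\frac{dr}{r^s}\le\e^2\qquad\Longrightarrow\qquad A(E)\le C\,\e\,.
\end{equation}
By Proposition \ref{prop average}, this gives \eqref{main} for $s<1$. Since $A(E)\le2$, we may assume that $\e$ is smaller than a given dimensional constant. Note that $(1-s)\,r^{-s}\,dr$ is a probability measure on $(0,1)$.

\medskip

\noindent{\it Step one:} We replace $E$ with a bounded set of finite perimeter. The interval $(0,\e)$ has probability $\e^{1-s}\ge\e$, so it contains some $r$ with $\de(r)\le\e$. For this $r$, by \eqref{JE} and \eqref{MM}, the function $v$ of Lemma \ref{lemma MM} satisfies the assumptions of Lemma \ref{lemma level} with $\eta=C\e$. We intersect the resulting level set with the cube given by Lemma \ref{lemma cube}, which does not increase its perimeter. After translating $E$ and this set together, we obtain a set $F$ and a dimensional constant $L\ge1$ such that
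\begin{equation}\label{F}
P(F)\le P(B)+C\e\,,\qquad|E\Delta F|\le C\e\,,\qquad F\subset B_L\,,\qquad\int_Fx\,dx=0\,.
\end{equation}
As $\e$ is small, $|F|\ge|E\cap F|>|E|/2$, and in particular $|E\cap B_L|>|E|/2$.

\medskip

\noindent{\it Step two:} We show that
\begin{equation}\label{rotations}
|F\Delta RF|\le C\e\,,\qquad\forall R\in O(n)\,.
\end{equation}
Given $e\in\pa B$, let $a$ and $\s$ be as in Theorem \ref{thm reflection}. Averaging \eqref{reflection} in $r$, we get $|(E\Delta\s E)\cap B(a,3L)|\le C\e$. Since $F\cup\s F\subset B(a,3L)$, it follows from \eqref{F} that $|F\Delta\s F|\le C\e$. Now $\s x=\s_0x+2(a\cdot e)\,e$, where $\s_0$ is the reflection across $e^\perp$. As the barycenter of $F$ is the origin,
\[
2\,|a\cdot e|\,|F|=\Big|\int_{\s F}x\cdot e\,dx-\int_Fx\cdot e\,dx\Big|\le5L\,|F\Delta\s F|\le C\e\,.
\]
Therefore $|\s F\Delta\s_0F|\le2\,|a\cdot e|\,P(F)\le C\e$, and $|F\Delta\s_0F|\le C\e$. Every $R\in O(n)$ is a product of at most $n$ reflections, so \eqref{rotations} follows from the triangle inequality.

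\medskip

\noindent{\it Step three:} We prove \eqref{goal}. Let $\bar v:=\int_{O(n)}1_{RF}\,dR$, where $dR$ is the Haar probability measure. This function is radial and vanishes outside $B_L$. By convexity, \eqref{F}, and \eqref{rotations},
\[
|D\bar v|(\R^n)\le P(F)\le P(B)+C\e\,,\qquad\|\bar v-f\|_{L^1}\le C\e\,.
\]
Lemma \ref{lemma level} thus gives a bounded radial set $S$ with $P(S)\le P(B)+C\e$ and $|E\Delta S|\le C\e$. Let $\ell$ be the smallest radius such that $|S\setminus B_\ell|=0$. Up to a null set, a radial set of finite perimeter is a union of annuli which is locally finite away from the origin. Hence $\pa B_\ell$ is part of the reduced boundary of $S$, and $\ell^{n-1}P(B)\le P(S)$. We deduce that $\ell\le1+C\e$, and then
\[
|E\Delta B|=2\,|E\setminus B|\le2\,|E\setminus S|+2\,|B_\ell\setminus B|\le C\e\,.
\]

\medskip

\noindent{\it Step four:} We treat the case $s=1$, where we may assume that $P(E)<\infty$. Apply Lemma \ref{lemma MM} with $B$ in place of $E$. By \eqref{upper} the functions $v$ converge to $1_B$ in $L^1$ as $r\to0^+$, so that $\liminf_{r\to0^+}2J_r(B)/r\ge P(B)$ by lower semicontinuity of the total variation. Again by \eqref{upper}, $\de(r)\le P(E)$ for all $r$, and $\limsup_{r\to0^+}\de(r)\le P(E)-P(B)$. The measures $(1-s)\,r^{-s}\,dr$ concentrate at $r=0$ as $s\to1^-$, and thus \eqref{goal} gives
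\[
A(E)^2\le C\,\limsup_{s\to1^-}\,(1-s)\int_0^1\de(r)\,\frac{dr}{r^s}\le C\,\big(P(E)-P(B)\big)\,.\qedhere
\]
\end{proof}

\end{document}
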